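# The satisfiability of two-variable logic with counting over linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that satisfiability is decidable for two-variable logic with counting quantifiers, one linear order and arbitrary other unary and binary predicates. The problem is EXPSPACE-complete, although its finite version is known not to be primitive recursive.

We then locate the border of decidability. The logic remains decidable with any finite chain of nested equivalence relations, although a single equivalence makes finite satisfiability undecidable. It also remains decidable with the successor relation of the order, even under an arbitrary monadic second-order constraint on the countable ordered universe. It becomes undecidable with both the successor and an equivalence, or with a second linear order.

The algorithms rest on a combinatorial problem about matchings in countable words, which we call *Ordered Matching*.

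## 1 INTRODUCTION

Two-variable logic ($\mathsf{FO}^2$) has an NEXP-complete satisfiability problem [7], but it can neither count nor say that a predicate is an order. Each ability can be added separately. Satisfiability stays NEXP-complete for the extension $\mathsf C^2$ with counting quantifiers [8, 15, 16], and for $\mathsf{FO}^2$ with one linear order [14].

The combination $\mathsf C^2(<)$ is much less well understood. Charatonik and Witkowski [2] proved that its *finite* satisfiability problem is equivalent, under elementary reductions, to reachability in vector addition systems. That problem is therefore decidable but not primitive recursive [3, 10, 12]. To our knowledge, the decidability of satisfiability itself has remained open. Their method reads a model from left to right and counts the edges that are still open. An infinite model may have any order type, and cannot be read in this way.

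Our starting point is the work of Lin, Lu and Tan [11]. They recast $\mathsf{FO}^2$ satisfiability as a graph problem, in which a conflict graph represents the universal conjunct and further graphs represent the demands for witnesses. With order and counting, conflicts become directed and demands become matchings. We show that the resulting problem can still be solved.

*Our contribution.* Let $S$ denote the immediate successor relation of $<$, and let $\sim$ denote an equivalence. Arbitrarily many ordinary unary and binary predicates are allowed throughout. Our results for $\mathsf C^2$ are in bold.

| Distinguished predicates | Satisfiability | Finite satisfiability |
|---|---|---|
| $<$ | **EXPSPACE-complete** (Theorem 3.4) | decidable [2] |
| $<,\ S$ | **decidable** (Theorem 3.3) | decidable [2] |
| $<$ and $\sim_1\supseteq\dots\supseteq\sim_k$, with $k\ge1$ | **decidable** (Theorem 4.4) | **undecidable** (Theorem 5.1) |
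| $<,\ S,\ \sim$ | **undecidable** (Theorem 5.1) | **undecidable** (Theorem 5.1) |
| $<_1,\ <_2$ | **undecidable** (Theorem 5.1) | undecidable [2] |

The second row holds even when the model must be countable and satisfy a given monadic second-order (MSO) sentence about the order and the unary predicates. Thus it also covers satisfiability over $\mathbb N$, $\mathbb Z$, $\mathbb Q$ and well-orders. Together with the known undecidability for two unrelated equivalences [17], the table classifies satisfiability for all extensions of $\mathsf C^2$ by linear orders, their successors and equivalences.

*Related works.* Pratt-Hartmann [17] decided $\mathsf C^2$ with one equivalence and no order. Fiuk, Kieroński and Michielini [6] decided finite satisfiability for $\mathsf{FO}^2$ with an order and nested equivalences, without counting. Also without counting, satisfiability is decidable with two linear orders [21], and with arbitrarily many successor relations whose orders are not in the vocabulary [13]. Bojańczyk et al. [1] treated $\mathsf{FO}^2(<,S,\sim)$ on finite words and $\omega$-words, with no other binary predicates.

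We borrow several tools.

- Kings come from [7], and their ordered version from [14].
- The distinction between one-way and two-way edges, and the use of distance-two colourings, follow [16].
- Matchings are represented by counters in [1, 2].
- Procedure 1 adapts the removal of bad vertices in [11], and Step 2 of Subsection 2.3 is in the spirit of [22].
- Finite descriptions of infinite ordered models go back to [9]; see also [4].

*Organization.* Section 2 defines Ordered Matching and gives two algorithms for it. Section 3 applies them to $\mathsf C^2$ without equivalence predicates, and Section 4 adds nested equivalences. Section 5 contains the undecidability results. We conclude in Section 6.

## 2 ORDERED MATCHING

Subsection 2.1 defines the problem. Subsection 2.2 solves it in polynomial space, and Subsection 2.3 solves it under an MSO constraint.

### 2.1 Definition and terminology

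A *word* is a countable linear order, possibly finite or empty, whose elements (*positions*) carry letters of a finite alphabet. A *cut* splits a word into an initial segment and the rest. We write $u^\omega$, $u^{\omega^*}$ and $u^{\mathbb Z}$ for the concatenation of copies of $u$ indexed by the natural numbers, the negative integers and all integers, respectively.

An *ordered system* consists of:

- a finite set $V$ of *colours*, some of which are *royal*;
- a directed *conflict graph* $G_0\subseteq V\times V$;
- an alphabet $\Sigma\subseteq V\times\{-1,0,1\}^d$.

Its *dimension* is $s=|V|+d$. The letter $(c,e)$ has colour $c$. It *opens* the index $i$ if $e_i=1$, and *closes* it if $e_i=-1$. A word over $\Sigma$ is *good* if the following hold.

- **(M1)** Every royal colour occurs exactly once.
- **(M2)** No positions $x<y$ have colours $(c,c')\in G_0$.
- **(M3)** For each $i\le d$, there is a bijection from the positions opening $i$ to the positions closing $i$ that sends every position to a later one.

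*Ordered Matching* (OM) asks whether a given system has a good word.

We split (M3) into one-sided conditions. A *left requirement* specifies two disjoint sets of letters, called *consumers* and *producers*. It *holds* in a word if some injection sends every consumer position to a producer position on its left. *Right requirements* are symmetric.

Each index $i$ gives a left requirement, whose consumers close $i$ and whose producers open $i$. It also gives a right requirement with the roles exchanged. Condition (M3) is equivalent to these $2d$ requirements, because the Cantor–Bernstein construction builds a bijection using only pairs from the two injections.

**Remark 1.** If each of countably many consumers has infinitely many available producers, we can assign distinct producers to them, one consumer at a time.

### 2.2 The first algorithm for OM

A *scheme* is a finite sequence of letters and *loops*. A loop is an expression $u^{\mathbb Z}$ with $1\le |u|\le 2d$. A scheme denotes a word in the obvious way.

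Given a left requirement, consider the part of the scheme before the first loop containing a producer, or the whole scheme if there is no such loop. The scheme *passes* the requirement if, in this part, no loop contains a consumer and every prefix has at least as many producers as consumers.

In that case the requirement holds in the denoted word. The consumers in this part can be served inside it, and all later consumers can be served from that first loop by Remark 1. Passing a right requirement is defined symmetrically.

**Lemma 2.1.** *If a system has a good word, then some scheme of length $2^{O(s^2)}$ passes all requirements and denotes a word satisfying (M1) and (M2).*

*Proof.* Let $w$ be good. Assign to each position the set of colours occurring at or before it, and the set of colours occurring at or after it. Both sets change monotonically. So they are constant on intervals $Z_1<\dots<Z_r$, with $r\le 2|V|+1$, which we call *zones*. A position with a royal colour is a zone by itself.

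Suppose a zone has two positions $p<q$, and let $c,c'$ be colours occurring in it, possibly equal. Then $c$ occurs at or before $p$, and $c'$ occurs at or after $q$. Hence $(c,c')\notin G_0$. Thus (M1) and (M2) survive if each such zone is replaced by any word over the letters occurring in it.

An *item* is a pair $(a,j)$ such that the letter $a$ occurs in $Z_j$. We select a set $\Gamma$ of items as follows.

**Procedure 1**

```
1: Γ := all items (a,j) such that Z_j has at least two positions.
2: while, for some j and some left requirement, Γ has a consumer but
   no producer in Z_1,...,Z_j (or the same holds for some right
   requirement in Z_j,...,Z_r) do
3:     remove all these consumer items from Γ.
```

Each pair of a requirement and an index $j$ is used at most once, so there are at most $2dr$ rounds. Count the positions of $w$ whose items are outside $\Gamma$. Initially there are at most $r$. The positions removed in a round inject into producer positions that were already outside $\Gamma$, so a round at most doubles the count. At the end the count is at most $r2^{2dr}$.

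Let $v_j$ be the finite subword of $Z_j$ formed by these positions. For every requirement that has a producer $a$ with $(a,j)\in\Gamma$, choose one such letter, and let $u_j$ list the chosen letters. Take the scheme

$$u_1^{\mathbb Z}\,v_1\,u_1^{\mathbb Z}\ \cdots\ u_r^{\mathbb Z}\,v_r\,u_r^{\mathbb Z},$$

omitting empty loops. Its word satisfies (M1) and (M2).

Fix a left requirement. Let $j$ be least such that $u_j$ contains a producer, with $j=r+1$ if there is none. Then $\Gamma$ has no producer in $Z_1,\dots,Z_{j-1}$. Since the procedure has stopped, it has no consumer there either. So the producers and consumers in this part of the scheme are exactly those of an initial segment of $w$, in the same order. The scheme therefore passes the requirement. Right requirements are symmetric. □

The algorithm guesses a scheme from left to right without storing it. It checks (M1) and (M2) by remembering the colours seen, noting that all ordered pairs of colours of a loop occur in that loop. Each left requirement needs one counter.

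For a right requirement, the algorithm guesses where the relevant final part begins, and the surplus of producers over consumers in that part. It updates this number while reading, and checks that it stays non-negative and ends at zero. All counters have $O(s^2)$ bits. We obtain the following.

**Theorem 2.2.** *OM can be decided in non-deterministic space polynomial in the dimension, given a membership test for $\Sigma$.*

### 2.3 The second algorithm for OM

We now ask for a good word satisfying a given MSO sentence $\psi$. Positions can no longer be rearranged freely. We use two known results.

- *MSO types* [18, 20]. For a fixed alphabet and quantifier rank, the MSO types of countable words form a finite computable monoid. The type of a concatenation indexed by a given linear order is determined by the types of its factors. The operations $t\mapsto t^\omega$ and $t\mapsto t^{\omega^*}$ are computable, as is the set of types of words over any subalphabet.
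- *Reachability* [12]. Reachability is decidable in vector addition systems with states (VASS). These are finite automata whose transitions add integer vectors to counters that must stay non-negative.

It follows that we can decide whether a VASS has a run between two given states whose initial and final vectors $(u,v)$ lie in a given semilinear set. Generate $(u,v)$ on two groups of counters, run the VASS on the first group, and then decrease both groups together to zero.

*Step 1: Dropping consumers with an infinite supply.* Enlarge the alphabet so that a position can be marked as *dropped*, separately for each requirement. Add to $\psi$ the conditions (M1), (M2) and the following MSO condition: every dropped consumer has infinitely many dropped producers of its requirement on the appropriate side. From now on, types have the quantifier rank of this enlarged sentence $\psi'$.

Producers and consumers that are not dropped are *active*. By Remark 1, a model of $\psi'$ is good whenever the requirements hold for its active positions. The converse holds in a strong form.

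**Lemma 2.3.** *Every good word satisfying $\psi$ can be marked so that it satisfies $\psi'$ and, for each left requirement:*

1. *the active positions are well-ordered;*
2. *the active consumers are matched bijectively to earlier active producers, and only finitely many matched pairs cross any given cut.*

*The mirror conditions hold for each right requirement.*

*Proof.* Let $f$ be an injection witnessing a left requirement. Call an initial segment $J$ *rich* if infinitely many producers in $J$ are not images of consumers in $J$. Let $F$ consist of the positions that lie above a rich initial segment, or above an infinite descending sequence of producers and consumers. Its complement $I$ is an initial segment. Keep the consumers in $I$ and their images active, and drop the rest.

We check that every $x\in F$ has infinitely many dropped producers on its left. If $x$ lies above a rich $J$, then $I\subseteq J$, so the producers that make $J$ rich are dropped. If $x$ lies above a descending sequence, then all its terms are in $F$. Each term is a dropped producer, or a consumer whose image is a dropped producer further left.

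The active positions lie in $I$, so they are well-ordered. A cut inside $I$ that leaves some position of $I$ on its right has an initial segment that is not rich. Only finitely many active pairs cross it. No active pair crosses any other cut. □

A letter is *left* if it is active for no right requirement. It is *right* if it is active for no left requirement, and *idle* if it is both left and right. A word is left, right or idle if all its letters are.

**Lemma 2.4.** *A word marked as in Lemma 2.3 is a finite concatenation of single letters, left words and right words.*

*Proof.* Let $L$ and $R$ be the sets of positions active for some left and some right requirement, respectively. Then $L$ is well-ordered, and $R$ has no infinite ascending sequence.

Group the positions $x\in L$ by the value of $\{y\in R:y>x\}$. There are finitely many groups. Otherwise their least elements would contain an ascending sequence $x_1<x_2<\cdots$, and $R$ would meet every interval $(x_n,x_{n+1}]$.

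Cut the word just before the least element of each group. The part before the first cut is a right word. In every other part, once its first position is removed, all positions of $L$ precede all positions of $R$. □

*Step 2: Summarizing left words.* The *left effect* of a letter is a vector indexed by the left requirements. It has $+1$ where the letter is an active producer, $-1$ where it is an active consumer, and $0$ elsewhere.

A *left macro* is a pair $(t,h)$ of a type and a vector $h\in\mathbb N^d$. Its left effect is $-h$. It is *sound* if there is a left word of type $t$ in which the left requirements hold for the active positions, once $h_i$ extra producers of the $i$-th requirement are put in front, for every $i$.

A finite sequence of letters and macros has a type, namely the product of the types of its members. It *leads from $u$ to $v$* if adding its left effects successively to $u$ never gives a negative coordinate and ends in a vector $\ge v$.

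We compute a finite set $\mathcal M$ of left macros. Start with $(t,0)$ for every type $t$ of an idle word, and apply the following rule as long as possible.

> If a sequence of left letters and macros from $\mathcal M$ has type $e$ and leads from $h$ to $h$, and $\mathcal M$ has no macro $(e^\omega,h')$ with $h'\le h$, then add $(e^\omega,h)$.

Whether the rule applies is a VASS question of the form described above, with types as states. When it applies, a witness can be found by enumeration. The process stops by Dickson's lemma.

All these macros are sound. To see this for a new macro, replace the earlier macros in the sequence by their words and repeat the result $\omega$ times. Serve the consumers one member of the sequence at a time, keeping a stock of unused producers. The counter values ensure that the stock always suffices.

For completeness we need one more notion. Put $u_i$ producers before a left word and $v_i$ consumers after it, for each $i$. A *flow from $u$ to $v$* is a family of matchings as in Lemma 2.3(2) on this extended word. A flow restricts to any factor, with $u$ and $v$ replaced by the numbers of pairs crossing the two ends of the factor.

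**Lemma 2.5.** *Let $w$ be a left word whose active positions are well-ordered. If $w$ has a flow from $u$ to $v$, then some sequence of left letters and macros from $\mathcal M$ has the type of $w$ and leads from $u$ to $v$.*

*Proof.* We use induction on the order type $\alpha$ of the active positions. If $\alpha=0$, then $u=v$ and an initial macro suffices. If $\alpha$ is a successor, split $w$ around its last active position and apply the induction hypothesis to both sides.

Let $\alpha$ be a limit. Write $w=w_0w_1w_2\cdots w'$, where $w'$ is idle and each $w_n$ ends with an active position. The induction hypothesis applies to every finite concatenation of consecutive factors $w_n$.

The pairs crossing the cut before $w'$ are counted by $v$. There are finitely many, so for all large $n$ they start before $w_n$. For these $n$, write $v+h_n$ for the vector counting the pairs that cross the cut before $w_n$.

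By Ramsey's theorem and Dickson's lemma, there are large indices $n_1<n_2<\cdots$ such that $h_{n_1}\le h_{n_2}$ and all factors $w_{n_j}\cdots w_{n_{j+1}-1}$ have the same type $e$. Ignoring the pairs counted by $v$, we get a flow from $h_{n_1}$ to $h_{n_2}$ on the first of these factors. By induction, a sequence of type $e$ leads from $h_{n_1}$ to $h_{n_1}$. So $\mathcal M$ contains some $(e^\omega,h')$ with $h'\le h_{n_1}$.

By induction again, a sequence with the type of $w_0\cdots w_{n_1-1}$ leads from $u$ to $v+h_{n_1}$. Append $(e^\omega,h')$ and the initial macro for $w'$. □

*Step 3: One reachability test.* Define right effects and compute right macros symmetrically. Left macros have right effect zero, and conversely. We claim that a good word satisfying $\psi$ exists if and only if there is a finite sequence of letters and computed macros such that:

- its type implies $\psi'$;
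- every prefix has non-negative total left effect;
- every suffix has non-negative total right effect.

Lemmas 2.3–2.5 turn a good word into such a sequence. Conversely, replace the macros by words witnessing their soundness. The resulting word satisfies $\psi'$, and its active consumers can be served from a stock as in Step 2.

The existence of the sequence is a VASS question. The left counters start at zero. The right counters start anywhere, are updated by the negated right effects, and must end at zero. This proves the following.

**Theorem 2.6.** *Given an ordered system and an MSO sentence $\psi$, it is decidable whether some good word satisfies $\psi$.*

## 3 $\mathsf C^2$ WITHOUT EQUIVALENCE PREDICATES

Subsection 3.1 fixes terminology, which is also used in Section 4. Subsection 3.2 gives the reduction to OM, and Subsection 3.3 gives the lower bound.

### 3.1 Terminology

Formulas use the variables $x,y$, equality, unary and binary predicates, and quantifiers $\exists^{\ge n}$ with $n$ in binary. By the Löwenheim–Skolem theorem, we may restrict attention to countable structures.

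By naming quantified subformulas with fresh unary predicates, and treating the case $y=x$ separately, we can convert a sentence in polynomial time to the form

$$\Phi:=\forall x\,\gamma(x)\ \wedge\ \bigwedge_{i=1}^m\forall x\,\Big(P_i(x)\leftrightarrow\exists^{\ge n_i}y\,\big(y\ne x\wedge\beta_i(x,y)\big)\Big),\tag{1}$$

where $\gamma$ and the $\beta_i$ are quantifier-free and $n_i\ge1$. The models of the original sentence are exactly the reducts of the models of $\Phi$. Put $D=2+\sum_i n_i$.

A *1-type* is the complete atomic description of an element. A *2-type* is that of an ordered pair of distinct elements, including their 1-types. We consider only types consistent with the meaning of the distinguished predicates. We write $\mathrm{tp}(a,b)$ for the 2-type of $(a,b)$, and $\eta^{-1}$ for the converse of $\eta$. The *skeleton* of a 2-type consists of its two 1-types and its order and equivalence literals.

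A 2-type is *harmless* if it satisfies $\beta_i(x,y)\to P_i(x)$ for all $i$, and contains neither $S(x,y)$ nor $S(y,x)$. It is *silent* if both it and its converse are harmless.

A *star* of an element $a$ is a set $N$ of other elements with two properties:

- the equivalences in (1) hold at $a$ when $y$ ranges over $N$ only;
- $\mathrm{tp}(a,b)$ is harmless for all $b\notin N\cup\{a\}$.

If every element satisfies $\gamma$ and has a star, the structure satisfies $\Phi$.

Conversely, in a model every element $a$ has a star $W(a)$ of size at most $D$. For each $i$, take $n_i$ elements $b\neq a$ satisfying $\beta_i(a,b)$, or all of them if there are fewer. If $S$ is in the vocabulary, add the successor and predecessor of $a$, where they exist. Any larger set of other elements is also a star.

We call $a\to b$ a *witness edge* if $b\in W(a)$. It is *two-way* if also $a\in W(b)$, and *one-way* otherwise. For a set $K$, put $W(K)=\bigcup_{a\in K}W(a)$.

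### 3.2 Reduction to OM

In this subsection the distinguished predicates are $<$ and possibly $S$. "Exponential" means bounded by $2^{p(|\Phi|)}$ for a fixed polynomial $p$.

**Lemma 3.1.** *Every countable model of $\Phi$ can be changed, keeping its order and 1-types, into a model with a non-empty set $K$ of* kings *and an undirected graph $H$ such that:*

1. *$|K|$ and the maximum degree of $H$ are at most exponential;*
2. *any two kings are adjacent in $H$;*
3. *for every $a$, its neighbours in $H$ together with the other kings form a star of $a$;*
4. *every pair of non-kings has the skeleton of some silent 2-type.*

*Proof.* Let $K$ contain one arbitrary element, and every element that has at most $2D$ elements of its own 1-type on its left, or at most $2D$ on its right. Then $|K|$ is at most exponential.

Let $a<b$ be non-kings. Choose $2D+1$ elements left of $a$ with its 1-type, and $2D+1$ elements right of $b$ with its 1-type. There are $(2D+1)^2$ pairs between the two sets, but at most $2D(2D+1)$ witness edges. So one of the pairs has a silent 2-type, which proves (4).

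Put $K'=K\cup W(K)$. Erase every one-way edge $a\to b$ with $a\notin K'$ and $b\notin K$. That is, remove $b$ from $W(a)$ and give the pair a silent 2-type with the same skeleton.

We reinsert the erased edges one at a time, with new targets. Consider $a\to b$, say with $a<b$. We choose $b'>b$ with the 1-type of $b$, not currently joined to $a$ by a witness edge in either direction.

- Suppose infinitely many elements of that 1-type lie right of $b$. Choose one that has never been chosen before. This is possible because $a$ is currently joined to only finitely many elements.
- Otherwise there are at least $2D+1$ of them, and the last $2D+1$ are kings. Since $a\notin K'$, it is joined to at most $D$ kings. Choose one of the others.

Give $(a,b')$ the old 2-type of $(a,b)$ and add $b'$ to $W(a)$. The converse of this 2-type is harmless, so $b'$ is unaffected. No reinserted edge is overwritten. In the limit every $W(a)$ is again a star, and the interpretations of $<$ and $S$ are unchanged.

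Let $H$ consist of all pairs of kings and all pairs $\{a,b\}$ with $b\in W(a)\setminus K$. Its degree is at most $D+|K'|+1$, and (2) and (3) hold. □

A *frame* consists of a set $V$ of colours, a non-empty set of royal colours, a conflict graph $G_0$, and for each colour a 1-type satisfying $\gamma$. We impose two conditions.

- **(F1)** If $k$ is royal and $c\ne k$, exactly one of $(c,k)$ and $(k,c)$ is in $G_0$. This determines on which side of $k$ the colour $c$ may occur.
- **(F2)** If $c,c'$ are not royal and $(c,c')\notin G_0$, some silent 2-type contains $x<y$ and has the 1-types of $c$ and $c'$.

A frame determines an ordered system. Its indices are the triples $(c,\eta,c')$ such that $\eta$ contains $x<y$ and has the 1-types of $c$ and $c'$.

A letter of colour $c$ is specified by a set of *links* $(\eta,c')$, at most one for each colour $c'\ne c$, where $\eta$ has the 1-types of $c$ and $c'$. A link opens $(c,\eta,c')$ if $\eta$ contains $x<y$. Otherwise it closes $(c',\eta^{-1},c)$. The letter belongs to $\Sigma$ if the following hold.

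- If $c$ is royal, the letter has a link to every other royal colour.
- For every royal $k\ne c$ to which it has no link, one can choose a 2-type $\eta_k$ with the 1-types of $c$ and $k$, the order given by (F1), and a harmless converse. These choices must make the equivalences in (1) true when we count over the links and the $\eta_k$.

If $S$ is in the vocabulary, we add a first-order condition $\psi_S$ on words. It says that consecutive positions have mutually converse links to each other's colours, and that these links contain the appropriate $S$-atom. It also says that every link containing an $S$-atom arises in this way. If $S$ is absent, $\psi_S$ is *true*.

**Lemma 3.2.** *A countable linear order labelled by 1-types extends to a model of $\Phi$ if and only if it underlies a good word satisfying $\psi_S$, for some frame of at most exponential size.*

*Proof.* (only if) Take the model given by Lemma 3.1, and let $\Delta$ bound the degree of $H$. Greedily assign numbers from $\{0,\dots,\Delta^2\}$ so that distinct elements at distance at most two in $H$ get different numbers.

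Each king has its own royal colour. The colour of any other element consists of its 1-type, its number, and the number of kings on its left. Let $G_0$ contain the ordered pairs of colours that never occur in that order. This is a frame.

Give every element one link for each of its neighbours in $H$. Its actual 2-types to the remaining kings show that the resulting letter is in $\Sigma$. The edges of $H$ provide the bijections in (M3). All pairs in $S$ are edges of $H$, so $\psi_S$ holds.

(if) Fix the bijections in (M3), using consecutive positions for the indices that contain an $S$-atom. Give each matched pair the 2-type of its index. No pair is matched twice, since a letter has at most one link to each colour.

Any two royal positions are matched. If a non-royal position is not matched with the position of a royal colour $k$, it has no link to $k$, and we give the pair the 2-type $\eta_k$. All remaining pairs receive silent 2-types by (F2).

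Now $<$ and $S$ have their intended meaning. For every position, its partners together with the other royal positions form a star. □

The systems obtained have exponential dimension, and membership in $\Sigma$ can be tested in exponential space. If $S$ is absent, we guess a frame and apply Theorem 2.2. By Savitch's theorem, satisfiability of $\mathsf C^2(<)$ is in EXPSPACE.

In general, we try all frames and apply Theorem 2.6. This gives the following.

**Theorem 3.3.** *Given a $\mathsf C^2(<,S)$ sentence $\varphi$ and an MSO sentence $\psi$ over $<$ and the unary predicates, it is decidable whether $\varphi\wedge\psi$ has a countable model. In particular, satisfiability of $\mathsf C^2(<,S)$ is decidable.*

### 3.3 A lower bound

We reduce from the EXPSPACE-complete corridor tiling problem [5]. Given a set $T$ of Wang tiles and $n$ in unary, it asks for a tiling of a rectangle of width $2^n$ and any height, with prescribed first and last tiles. A shortest solution has no repeated row. So it has fewer than $2^{2^p}$ cells, for some $p$ polynomial in the input.

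We first force the model to be finite. Use $p$ unary predicates to give each element a level below $2^p$. State that at most one element has level zero, that every element of positive level has a parent one level lower, and that every element has at most two children. The possible cardinalities are exactly $1,\dots,2^{2^p}-1$.

In a finite linear order, an injection that sends every element except the last to a later element must be the successor function. So $\mathsf C^2(<)$ can now define the successor. Use $n$ unary predicates for a column number. It is zero at the first element, increases modulo $2^n$ along the successor, and is $2^n-1$ at the last element.

A second injection, restricted to elements of the same column, defines the next element in each column. These two functions give the horizontal and vertical neighbours, so the tiling conditions can be stated with two variables. The sentence has polynomial length. Combined with Subsection 3.2, this proves the following.

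**Theorem 3.4.** *Satisfiability of $\mathsf C^2(<)$ is EXPSPACE-complete, with numbers written in unary or in binary.*

## 4 $\mathsf C^2$ WITH EQUIVALENCE PREDICATES

In this section the distinguished predicates are $<$ and equivalences $\sim_1\supseteq\dots\supseteq\sim_k$, where $k\ge1$. The classes need not be intervals, and $S$ is absent. Let $\Phi$ be as in (1).

We show that a satisfiable sentence has a model generated from a *seed* with finitely many $\sim_1$-classes. These classes can be named by unary predicates, which removes one equivalence.

Let $\sim_0$ be the total relation and $\sim_{k+1}$ be equality. A *block of level $j$* is a class of $\sim_j$. Blocks of different levels are regarded as different, so the blocks form a tree. The *meet* of two distinct elements is the block of greatest level containing both. They lie in different children of their meet, and their skeleton determines its level.

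A *request* is a 2-type $\eta$ labelled *one-way* or *two-way*. In the one-way case $\eta^{-1}$ must be harmless. The *converse* of a two-way request $\eta$ is the two-way request $\eta^{-1}$.

**Definition 4.1.** A *$t$-seed* is a countable structure $\mathcal B$ with at most $t$ classes of $\sim_1$, together with:

- at most $t$ *special* blocks of level at most $k$, including the universe and closed under taking parents;
- at most $t$ *generic* blocks, each a non-special child of a special block;
- at most $t$ pairwise disjoint intervals, called *windows*;
- a set of *kings*, none of which is in a window or a generic block;
- for each element, a list of at most $D$ requests.

Distinct generic blocks are disjoint. The *expansion* $\mathcal B^*$ replaces each of them by infinitely many sibling copies. Its elements are pairs $(a,n)$, where $n\in\mathbb Z$ if $a$ is in a generic block, and $n=0$ otherwise. The element $(a,n)$ has the 1-type and the requests of $a$, and is a king if $a$ is. The distinguished predicates are defined as follows.

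- $(a,n)\sim_j(b,n')$ holds if $a\sim_j b$, except when $n\ne n'$ and $a,b$ lie in the same generic block of level at most $j$.
- If $a=b$, or if $a,b$ lie in the same window, the order compares $n,n'$ first and then $a,b$. Otherwise it compares $a,b$.

The expansion of a special block is again called special. A pair of distinct elements of $\mathcal B$ or $\mathcal B^*$ is *free* if it contains no king and its meet is special. Otherwise it is *fixed*.

A fixed pair $((a,n),(b,n'))$ either contains a king or has $n=n'$. In both cases $(a,b)$ is a fixed pair with the same skeleton.

The seed is *good* if the following hold.

- **(G1)** $\mathrm{tp}(a,b)$ is harmless whenever $a$ is a king and $b$ is in a generic block.
- **(G2)** Every $a$ satisfies $\gamma$. The equivalences in (1) hold at $a$ when we count over the fixed pairs $(a,b)$ of $\mathcal B$ and the requests of $a$.
- **(G3)** Every free pair of $\mathcal B^*$ has the skeleton of some silent 2-type.
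- **(G4)** For every request of every element $a$, there is an element $b$ of a generic block such that each copy of $a$ forms free pairs with infinitely many copies of $b$, all with the skeleton of the request. If the request is two-way, $b$ has the converse request.

**Lemma 4.2.** *If there is a good seed, then $\Phi$ is satisfiable.*

*Proof.* Give the fixed pairs of $\mathcal B^*$ their 2-types from $\mathcal B$. Give the free pairs silent 2-types by (G3).

Enumerate the requests of all elements of $\mathcal B^*$. For each request $\eta$ of an element $x$ that is not yet served, use (G4) to choose an element $y$ that took part in no earlier step. Set $\mathrm{tp}(x,y)=\eta$. If the request is two-way, this also serves one converse request of $y$. No pair is changed twice.

The fixed pairs at a non-king $(a,n)$ correspond bijectively to the fixed pairs at $a$. At a king there are additional fixed pairs, but they are harmless by (G1). Every free pair $(x,y)$ that does not serve a request of $x$ is harmless. By (G2), every element has a star. □

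**Lemma 4.3.** *If $\Phi$ is satisfiable, then there is a good $t$-seed for some $t$.*

*Proof.* Fix a countable model $\mathcal A$ and its sets $W(a)$. Every witness edge $a\to b$ determines a request, which we call its *kind*. A kind *points left* if it contains $y<x$. We give the definitions for such kinds; those for kinds pointing right are mirror images.

We use the following observation twice.

> $(*)$ If $(a_1,b_1),(a_2,b_2),(a_3,b_3)$ all have meet $C$, then for some $i<j$ the elements $a_i$ and $b_j$ lie in different children of $C$.

Otherwise $a_2,b_3,a_1,b_2$ would all lie in one child, contrary to the assumption on $(a_2,b_2)$.

(*Step 1: Special blocks.*) A *leading sequence* of an infinite set $X$ is a strictly monotone sequence in $X$ such that, for each tail, only finitely many elements of $X$ lie left of the whole tail.

Such a sequence exists. Let $I$ be the set of elements of $X$ with finitely many predecessors in $X$. If $I$ is infinite, enumerate it in increasing order. Otherwise $X\setminus I$ has no least element, and we take a descending sequence coinitial in it.

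Subsequences of a leading sequence are leading. By repeatedly passing to a child that contains infinitely many terms, we can arrange that the terms lie in pairwise different children of one block. We call this block the *home* of the sequence.

Declare the universe special, and process the levels $0,\dots,k$ in order. For each special block $C$ of the current level and each kind $\kappa$ of that level, let $X_{\kappa,C}$ be the set of targets in $C$ of edges of kind $\kappa$. If this set is infinite, do the following.

- Choose a leading sequence for it, with home $C$ or a descendant of $C$. Declare the home and its ancestors special.
- If the home is not $C$, let $E_{\kappa,C}$ be the child of $C$ containing the sequence. If $X_{\kappa,C}\setminus E_{\kappa,C}$ is infinite, choose a leading sequence for it too, and declare its home and the ancestors of its home special.

New special blocks have greater level than $C$, so only finitely many arise. Let $\mathcal X$ be the finite family of all the sets $X_{\kappa,C}$ and $X_{\kappa,C}\setminus E_{\kappa,C}$ considered, finite or infinite. Each is tagged with its kind.

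(*Step 2: Tight pairs.*) Call a skeleton *tight* if no silent 2-type has it. Every pair with a tight skeleton is joined by a witness edge. We claim that some finite set $K_0$ meets all tight pairs whose meet is special.

Otherwise there are infinitely many disjoint tight pairs $a_i<b_i$ with the same skeleton and the same special meet $C$. By Ramsey's theorem, and $(*)$ applied in both directions, we may assume that $a_i$ and $b_j$ lie in different children of $C$ for all $i,j$. Whenever $a_i<a_j$, the pair $(a_i,b_j)$ then has the same tight skeleton. So the first $r$ pairs span at least $\binom r2$ witness edges on $2r$ elements. For large $r$ this exceeds $2rD$, a contradiction.

(*Step 3: Windows and kings.*) A *tail interval* of a strictly monotone sequence is the convex hull of one of its tails. The tail intervals decrease and have empty intersection.

Call two chosen sequences *parallel* if both ascend and are cofinal in each other, or both descend and are coinitial in each other. Sequences that are not parallel have disjoint tail intervals from some point on. For each class of parallel sequences, take a tail interval of one member as a window. Choose the windows so small that:

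1. they are pairwise disjoint and avoid $K_0$;
2. every $X\in\mathcal X$ that meets a window has infinitely many elements in it;
3. if a window contains a pair with special meet $C$ and 1-types $\pi,\pi'$, then so does every smaller tail interval of the same sequence.

There are finitely many conditions, and each holds for all sufficiently small tail intervals.

For infinite $X\in\mathcal X$, let $N_X$ be the window containing a tail of its leading sequence. Let the set $K$ of kings consist of:

- the elements of $K_0$;
- the elements of all finite $X\in\mathcal X$;
- for each infinite $X\in\mathcal X$, its elements left of $N_X$ (right of $N_X$, if its kind points right).

The set $K$ is finite because the sequences are leading. By conditions 1 and 2, no king lies in a window.

(*Step 4: Generic blocks.*) Call a child $G$ of a special block $C$ *exceptional* if one of the following holds for some 1-types $\pi,\pi'$.

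- (a) $G$ contains non-kings $a\le b$ of 1-types $\pi,\pi'$, and the skeleton given by $\pi,\pi'$, the order $x<y$ and the level of $C$ is tight.
- (b) For some window $N$, both $\pi$ and $\pi'$ occur in $G\cap N$, but $N$ contains no pair with these 1-types and meet $C$.

For fixed $C,\pi,\pi'$, at most one child satisfies (a). Indeed, take witnesses $a\le b$ and $a'\le b'$ in different children, with $a<a'$. Then $(a,b')$ is a tight pair with meet $C$ that avoids $K_0$, which is impossible. For fixed $C,\pi,\pi',N$, at most one child satisfies (b), since two would supply the missing pair. So there are finitely many exceptional blocks.

For each infinite $X\in\mathcal X$, the terms of its sequence lie in different children of its home. We can therefore choose a term $b_X\in N_X$ whose child is not special, not exceptional, and disjoint from $K\cup W(K)$. Declare this child generic.

Let $\mathcal B$ be the substructure on a non-empty finite union of $\sim_1$-classes containing $K\cup W(K)$, all generic blocks and all special blocks of positive level. Restrict the windows to $\mathcal B$.

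The requests of $a$ are the kinds of those edges $a\to b$ of $\mathcal A$ for which $a,b$ are non-kings with a special meet. Every other member of $W(a)$ lies in $\mathcal B$ and forms a fixed pair with $a$. This gives (G2). Condition (G1) holds because the generic blocks avoid $W(K)$.

(*Step 5: Condition (G3).*) Let $(a,n)<(b,n')$ be a free pair with meet $C$.

Suppose first that $a,b$ lie in the same window $N$. Either they have meet $C$, or they lie in the same generic child of $C$, which is not exceptional. In both cases $N$ contains a pair with their 1-types and meet $C$. By condition 3 it contains three such pairs, each entirely left of the next. Now $(*)$ gives a pair in $N$ with the required skeleton. This pair avoids $K_0$, so the skeleton is not tight.

Otherwise $a\le b$. If they lie in the same generic child of $C$, the skeleton is not tight because (a) fails for that child. If they do not, $(a,b)$ itself has the required skeleton and avoids $K_0$.

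(*Step 6: Condition (G4).*) Consider a request arising from an edge $a\to b$ of kind $\kappa$ with meet $C$, say with $b<a$. Let $X=X_{\kappa,C}\setminus E_{\kappa,C}$ if $E_{\kappa,C}$ is defined and contains $a$. Otherwise let $X=X_{\kappa,C}$. In both cases $b\in X$.

Since $b$ is not a king, $X$ is infinite and $b$ is not left of $N_X$. So $a$ lies in $N_X$ or to its right. Hence $(b_X,n')<(a,n)$ for all $n'<n$.

These pairs have meet $C$. If $E_{\kappa,C}$ is undefined, the generic block of $b_X$ is a child of $C$, and its copy with index $n'\ne n$ does not contain $(a,n)$. If $E_{\kappa,C}$ is defined, it contains exactly one of $a$ and $b_X$. So the pairs are free and have the skeleton of $\kappa$.

Finally, $b_X$ is the target of some edge $a'\to b_X$ of kind $\kappa$, and this edge has meet $C$. Since $b_X\notin W(K)$, the element $a'$ is not a king. If $\kappa$ is two-way, the edge $b_X\to a'$ therefore gives $b_X$ the converse request. □

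For each $t$ we can compute a sentence $\Phi_t$ whose countable models are the good $t$-seeds. Use unary predicates for the $\sim_1$-classes, the special and generic blocks, the windows, the kings and the lists of requests. Definition 4.1, (G1) and (G2) are then expressible in $\mathsf C^2$. For example, a set is an interval if no element outside it has members of it on both sides.

The skeleton of a pair $((a,n),(b,n'))$, and whether it is free, depend only on the atomic type of $(a,b)$ in this vocabulary and on the comparison of $n$ with $n'$. So (G3) is a $\forall\forall$ sentence and (G4) is a conjunction of $\forall\exists$ sentences.

In $\Phi_t$ the predicate $\sim_1$ is defined from the names of its classes, and we state that it contains $\sim_2$. So $\Phi_t$ has only $k-1$ distinguished equivalences. By induction on $k$, with Theorem 3.4 as the base, its satisfiability is decidable.

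By Lemmas 4.2 and 4.3, $\Phi$ is satisfiable if and only if some $\Phi_t$ is. Satisfiability is therefore recursively enumerable. So is unsatisfiability, because the axioms for the distinguished predicates are first-order. Running both searches in parallel proves the following.

**Theorem 4.4.** *Satisfiability is decidable for $\mathsf C^2$ with one linear order and any finite chain of nested equivalences.*

## 5 UNDECIDABLE EXTENSIONS

*Order, successor and equivalence.* Take a deterministic two-counter machine, started with both counters zero. Each transition is an increment, a decrement or a successful zero test of one counter. Exactly one transition is executable in every non-halting configuration, and the initial state is not halting.

Label the elements by transitions. Call an element *fresh* if it is the first operation on its counter, or if the previous operation on that counter was a zero test. Freshness is computed by two bits passed along $S$. We write a sentence stating the following.

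- There is a first element, and its transition leaves the initial state. Every element whose transition does not halt has a successor, whose transition leaves the state just entered.
- Equivalent elements act on the same counter. Every element that is not fresh has an earlier equivalent element. A zero test has no later equivalent element.
- A binary predicate matches every decrement to its own earlier equivalent increment. Every increment that is equivalent to a zero test is matched.

Follow $S$ from the first element, stopping at a halting transition if there is one. By induction along this initial segment, the operations on one counter from a fresh element up to the next zero test form exactly one class. If no zero test follows, they lie in one class with no earlier members. The matching then ensures that the counters stay non-negative and that all zero tests are correct. So the segment is the run of the machine. Conversely, the run is a model.

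If we forbid halting transitions, the sentence is satisfiable exactly when the machine does not halt. If we allow them, it has a finite model exactly when the machine halts. On finite models $S$ can be defined as in Subsection 3.3, so it need not be distinguished.

*Two linear orders.* We reduce from the infinite Post correspondence problem [19]. Given finitely many pairs $(u_i,v_i)$ of non-empty words, it is undecidable whether $u_{i_0}u_{i_1}\cdots=v_{i_0}v_{i_1}\cdots$ for some infinite sequence of indices.

Use disjoint unary predicates $T,Z,Q$. Elements of $T$ carry indices, and elements of $Z$ carry letters. Two elements are *inverted* if the two orders disagree on them. We state the following.

- The orders agree on $T$, and they agree on $Z$. Some $t_0\in T$ is least in $T\cup Z$ in both orders.
- Elements of $T\cup Q$ have colours modulo 3. An element of $Q$ of colour $c$ is inverted with exactly two elements of $T$, of colours $c$ and $c+1$. Every element of $T$ is inverted with an element of $Q$ of its own colour.
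- Each element of $Z$ is labelled by a position of some $u_i$ that holds its letter. A function $f_1$ maps $T\cup Z$ onto $(T\cup Z)\setminus\{t_0\}$, with $x<_1f_1(x)$. It sends an element with index $i$ to an element labelled by the first position of $u_i$, each position to the next, and a last position to an element of $T$.
- A second labelling and a function $f_2$ satisfy the same conditions for $<_2$ and the words $v_i$.

The elements of $T$ inverted with a given element of $Q$ form an interval of $T$, so these two elements are consecutive. The colours now force $T$ to begin with an infinite sequence $t_0,t_1,\dots$ of consecutive elements. Let $i_0,i_1,\dots$ be their indices.

Every element of $Z$ is reached from a $<_1$-earlier element of $T$ by boundedly many applications of $f_1$. So only finitely many elements of $T\cup Z$ precede each $t_n$ in $<_1$. The elements preceding some $t_n$ thus form an initial segment of type $\omega$.

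On this segment, every element except $t_0$ has an earlier preimage under $f_1$. By induction, $f_1$ is the successor function there. Hence the first $\omega$ elements of $Z$ spell $u_{i_0}u_{i_1}\cdots$. By the same argument for $<_2$, they spell $v_{i_0}v_{i_1}\cdots$.

Conversely, given a solution, let $Z$ be the positions of the common word. Arrange $T\cup Z$ as $t_0u_{i_0}t_1u_{i_1}\cdots$ in $<_1$, and as $t_0v_{i_0}t_1v_{i_1}\cdots$ in $<_2$. Put $q_n\in Q$ just before $t_n$ in $<_1$ and just after $t_{n+1}$ in $<_2$. Give $t_n$ and $q_n$ the colour $n$ modulo 3. This is a model.

We summarize the two reductions.

**Theorem 5.1.** *Satisfiability is undecidable for $\mathsf C^2(<,S,\sim)$ and for $\mathsf C^2(<_1,<_2)$. Finite satisfiability is undecidable for $\mathsf C^2(<,\sim)$.*

Satisfiability of $\mathsf C^2$ with two unrelated equivalences is undecidable [17]. With Theorems 3.3, 4.4 and 5.1, this gives the classification.

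**Corollary 5.2.** *Extend $\mathsf C^2$ by some linear orders, the successors of some of these orders, and some unrelated equivalences. Satisfiability is decidable if and only if there is at most one order, at most one equivalence, and not both a successor and an equivalence.*

## 6 CONCLUDING REMARKS

Counting and a linear order can be combined in two-variable logic, and allowing infinite models makes the problem easier. When elements can supply each other's witnesses, they can be repeated infinitely often, and their exact number no longer matters. This lowers the complexity of $\mathsf C^2(<)$ from non-primitive-recursive to EXPSPACE. For $\mathsf C^2(<,\sim)$ it turns an undecidable problem into a decidable one.

Two complexity questions remain. The proof of Theorem 4.4 gives no explicit bound on the parameter $t$ of a seed, and hence no complexity bound, even for one equivalence. The problem in Theorem 3.3 is not primitive recursive, since $\psi$ can express finiteness, but we have not determined the exact complexity of $\mathsf C^2(<,S)$ alone.
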